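\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[On locally representing sets of rational functions]{On locally representing sets of rational functions: a short proof of the degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klahn and K\"onig proved that, in a minimal set of geometrically indecomposable rational functions locally representing a number field, every member has bounded degree or a Galois closure of genus at most one. We give a short proof of this result in its strongest form, with an absolute bound. The only deep input is the Frohardt--Magaard theorem on composition factors of monodromy groups. Bounds on normal covering numbers and the Neftin--Zieve classification are not needed.
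\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\alpha\ne\pm1$ be a rational number. The product of $\alpha-1$, $\alpha+1$ and $\frac{\alpha+1}{\alpha-1}$ is a square, so for each large prime $p$ at least one of the three is a square in $\mathbb{Q}_p$. Hence one of the functions $X^2+1$, $X^2-1$, $\frac{X^2+1}{X^2-1}$ takes the value $\alpha$ over $\mathbb{Q}_p$, although usually none does over $\mathbb{Q}$. Starting from an example of this kind, Klahn and K\"onig \cite{KK} introduced the following notion.

\begin{definition}
Let $K$ be a number field. A finite set of nonconstant functions $f_1,\dots,f_r\in K(X)$ \emph{locally represents} $K$ if each $t_0\in K$ lies in $\bigcup_i f_i(K_p\cup\{\infty\})$ for all but finitely many primes $p$ of $K$. Such a set is \emph{minimal} if none of its proper subsets has this property.
\end{definition}

A function is \emph{geometrically indecomposable} if it is not a composite of two functions in $\overline{K}(X)$ of degree greater than $1$. Our purpose is to give a new proof of the main theorem of \cite{KK}.

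\begin{theorem}\label{thm:main}
There is an absolute constant $N$ with the following property. Let $K$ be a number field, and let $\{f_1,\dots,f_r\}\subset K(X)$ be a minimal locally representing set of geometrically indecomposable functions. Then for every $i$,
\begin{itemize}
\item[1)] $\deg f_i\le N$, or
\item[2)] the splitting field of $f_i(X)-t$ over $K(t)$ has genus at most $1$.
\end{itemize}
\end{theorem}

With $N$ allowed to depend on $r$, this is \cite[Theorem 1.1]{KK}. The proof there starts from a description of the large primitive groups of genus zero, assembled from \cite{Asch,FM,GN,GT,Shih}. It continues with an analysis of composita of splitting fields, and ends with the linear lower bound of \cite{BPS} for the normal covering numbers of $A_m$ and $S_m$. To make $N$ absolute, \cite[Theorem 1.1$'$]{KK} also invokes the classification of Neftin and Zieve \cite{NZ1,NZ2}.

Of these results we use only the theorem of Frohardt and Magaard \cite{FM}, which concerns composition factors and says nothing about permutation actions. That theorem rests on the classification of finite simple groups and on earlier work on genus zero groups, so our proof is not classification-free. All information about actions, however, will come from one elementary consequence of the Riemann--Hurwitz formula, Lemma \ref{lem:rh}. It bounds the degree when the simple factors of the socle are cyclic or small. When they are large alternating groups, it shows that an element with a suitable cycle type on a single factor is fixed point free in all the relevant actions at once. This is why $r$ plays no role.

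Several ideas are borrowed. The translation in Section \ref{sec:transl}, and the plan of finding a fixed point free element in a coset of a product of alternating groups, are from \cite[Lemmas 2.9, 3.2 and Corollary 4.2]{KK}. The use of fixed point ratios in the Riemann--Hurwitz formula follows Guralnick and Thompson \cite{GT}. The last step of Lemma \ref{lem:rh} is the known ``translation'' of a generating tuple along a spherical group, see \cite{GN} and \cite[Section 2.2]{FGM}, and the exponents $e_i$ in that lemma are akin to the ``almost Galois'' ramification of \cite{NZ1,NZ2}. The use of a long cycle of prime length together with Jordan's theorem is classical.

\section{Preliminaries}

Groups act on the right, $x^a=a^{-1}xa$, and $[x,a]=x^{-1}x^a$. Probabilities and expectations refer to uniform distributions.

\subsection{Monodromy and branch cycles of rational functions}

Let $f\in K(X)$ have degree $n$. Its \emph{geometric monodromy group} $G$ is the Galois group of $f(X)-t$ over $\overline{K}(t)$, acting on the set $\Omega$ of roots. This action is transitive, and it is primitive if $f$ is geometrically indecomposable. The group $G$ is generated by \emph{branch cycles} $x_1,\dots,x_s\ne1$ with $x_1\cdots x_s=1$. Write $\lambda(x)$ for the number of cycles of $x$ on $\Omega$ divided by $n$, and $\tilde g$ for the genus of the splitting field of $f(X)-t$. The Riemann--Hurwitz formula, applied to $f$ and to its Galois closure, gives
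\begin{equation}\label{eq:rh}
\sum_{i=1}^s\bigl(1-\lambda(x_i)\bigr)=2-\frac2n,
\qquad
\sum_{i=1}^s\Bigl(1-\frac1{\operatorname{ord}(x_i)}\Bigr)=2+\frac{2\tilde g-2}{|G|}.
\end{equation}
We call $f$ \emph{hyperbolic} if $\tilde g\ge2$. The following facts are classical; see, e.g., \cite{Mag}.

\begin{proposition}\label{prop:polygon}
For $e_1,\dots,e_s\in\{1,2,\dots,\infty\}$, put $\Sigma=\sum_i(1-1/e_i)$ and
\[
\Delta=\langle y_1,\dots,y_s\mid y_1\cdots y_s=1,\ y_i^{e_i}=1\text{ whenever }e_i<\infty\rangle.
\]
\begin{itemize}
\item[a)] If $\Sigma<2$, then $\Delta$ is finite, namely cyclic, dihedral, $A_4$, $S_4$ or $A_5$.
\item[b)] If $\Sigma=2$, then $\Delta$ is solvable, and the entries $e_i\ne1$ are, up to order, $(\infty,\infty)$, $(2,2,\infty)$, $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\item[c)] If $\Sigma>2$, then $\Sigma\ge2+\frac1{42}$.
\end{itemize}
In particular, by \eqref{eq:rh}, if $f$ is not hyperbolic then $G$ is solvable or isomorphic to $A_5$.
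\end{proposition}

\subsection{Composition factors of monodromy groups}

We need the genus zero case of the Guralnick--Thompson conjecture.

\begin{theorem}[Frohardt--Magaard \cite{FM}]\label{thm:FM}
There is a constant $b_0$ such that every composition factor of the geometric monodromy group of a complex rational function is cyclic, alternating, or of order at most $b_0$.
\end{theorem}

\subsection{Primitive groups and fixed point ratios}\label{sec:prim}

For $x\in\Sym(\Omega)$, let $\fpr(x)$ be the proportion of points of $\Omega$ fixed by $x$.

Let $G\le\Sym(\Omega)$ be primitive, $Q$ a minimal normal subgroup, and $\omega\in\Omega$. We freely use the following basic facts \cite[Sections 4.2, 4.3]{DM}. The group $Q$ is transitive. Hence a nonidentity element centralizing $Q$ has no fixed point, and
\begin{equation}\label{eq:fpr}
\fpr(x)=\Pr_{q\in Q}\,(x^q\in G_\omega)\qquad\text{for all }x\in G.
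\end{equation}
Either $Q$ is elementary abelian and regular, or $Q=T_1\times\dots\times T_k$ with nonabelian simple factors which are permuted transitively by $G_\omega$. In the latter case no $T_j$ fixes $\omega$, since otherwise $Q$ would. We also use two standard results.

\begin{proposition}\label{prop:classical}
\leavevmode
\begin{itemize}
\item[a)] \textup{(Scott's lemma \cite[p.~328]{Scott})} Let $D$ be a subgroup of a product $T_1\times\dots\times T_k$ of nonabelian simple groups which projects onto each factor. Then there is a partition of $\{1,\dots,k\}$ such that $D$ is the direct product, over the parts $P$, of full diagonal subgroups of $\prod_{j\in P}T_j$.
\item[b)] \textup{(Jordan)} A transitive subgroup of $S_m$ containing a $p$-cycle, for a prime $p$ with $m/2<p\le m-3$, contains $A_m$.
\end{itemize}
\end{proposition}

In b), the condition $p>m/2$ forces primitivity, so \cite[Theorem 3.3E]{DM} applies. Finally, we record a familiar application of the Cauchy--Schwarz inequality.

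\begin{lemma}\label{lem:cs}
If $x\in\Sym(\Omega)$ and $U\le\Sym(\Omega)$, then $\fpr(x)^2\le\E_{a\in U}\fpr([x,a])$.
\end{lemma}

\begin{proof}
The function $\varphi(\omega)=\Pr_{a\in U}(x^a\text{ fixes }\omega)$ has mean $\fpr(x)$, so $\fpr(x)^2\le\E\,\varphi^2$. The right side is the probability that $x^a$ and $x^{a'}$ both fix $\omega$, for independent $a,a',\omega$. In that event $\omega$ is fixed by $(x^{a'})^{-1}x^a$, which is conjugate to $[x,aa'^{-1}]$.
\end{proof}

\section{A first observation on locally representing sets}\label{sec:transl}

Let $f_1,\dots,f_r\in K(X)$ be nonconstant. Let $\Omega_i$ be the set of roots of $f_i(X)-t$, let $L$ be the field generated over $K(t)$ by all $\Omega_i$, and put $A=\Gal(L/K(t))$. The next statement is part of \cite[Lemma 3.2]{KK}. We include a proof.

\begin{lemma}\label{lem:transl}
For $S\subseteq\{1,\dots,r\}$, the set $\{f_i: i\in S\}$ locally represents $K$ if and only if every element of $A$ has a fixed point in $\bigcup_{i\in S}\Omega_i$.
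\end{lemma}

\begin{proof}
Given $t_0\in K$, choose a place $P$ of $L$ above $t\mapsto t_0$. Its residue field $F$ is Galois over $K$, and its decomposition group $A_P$ maps onto $\Gal(F/K)$. Reduction at $P$ gives $A_P$-equivariant maps $\Omega_i\to f_i^{-1}(t_0)$.

Suppose that every element of $A$ has a fixed point as stated. For a prime $p$ unramified in $F$, lift a Frobenius element at $p$ to $A_P$. The reduction of a fixed point of the lift is fixed by Frobenius, so it is a $K_p$-point of $f_i^{-1}(t_0)$ for some $i\in S$.

Conversely, suppose that $\sigma\in A$ has no such fixed point. By Hilbert's irreducibility theorem, we can choose $t_0$ so that $A=A_P\cong\Gal(F/K)$ and the reduction maps are bijective. By Chebotarev's theorem, $\sigma$ is a Frobenius element at infinitely many primes $p$. For these, no fibre $f_i^{-1}(t_0)$ with $i\in S$ has a $K_p$-point.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

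We begin with the lemma on which the argument rests. Fixed point ratios always refer to the action on the set $\Omega$ of roots.

\begin{lemma}\label{lem:rh}
For each $0<\delta\le1$ there is an integer $c=c(\delta)$ with the following property. Let $G$ be the geometric monodromy group of a hyperbolic rational function, and suppose that $\fpr(x)\le1-\delta$ for all $1\ne x\in G$.
\begin{itemize}
\item[a)] Some subgroup of index at most $c$ in $G$ is generated by at most $c$ elements, each with fixed point ratio at least $1/c$.
\item[b)] If $G$ acts transitively on a set $V$, and every $x$ with $\fpr(x)\ge1/c$ moves at most $u$ points of $V$, then $|V|\le c(u+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part b) follows from a), since the subgroup in a) moves at most $cu$ points of $V$ and has at most $c$ orbits on $V$.

For a), let $x_1,\dots,x_s$ be branch cycles. Note that $\lambda(x)$ is the average over $\omega\in\Omega$ of the reciprocal length of the $x$-cycle through $\omega$. Thus $1-\lambda(x_i)\ge\delta/2$, and $s<4/\delta$ by \eqref{eq:rh}. Put $C=\lceil336/\delta^2\rceil$, so that $2s/C\le\delta/42$. Define
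\[
e_i=\min\{e: 1\le e\le C,\ \fpr(x_i^e)\ge C^{-2}\},
\]
with $e_i=\infty$ if there is no such $e$, and let $\Sigma=\sum_i(1-1/e_i)$. The $x_i$-cycles of length less than $\min(e_i,C+1)$ cover a proportion at most $C\cdot C^{-2}$ of $\Omega$. Therefore
\begin{equation}\label{eq:lambda}
\lambda(x_i)\le\frac1{e_i}+\frac2C.
\end{equation}
Now \eqref{eq:rh} gives $\Sigma<2+\delta/42$, so $\Sigma\le2$ by Proposition \ref{prop:polygon}c).

Suppose that $\Sigma=2$. As $\tilde g\ge2$, the second formula in \eqref{eq:rh} yields an index $i$ with $\operatorname{ord}(x_i)>e_i$. Here $e_i\le6$ by Proposition \ref{prop:polygon}b). Since $x_i^{e_i}\ne1$, a proportion at least $\delta$ of $\Omega$ lies in $x_i$-cycles of length different from $e_i$, and so at least $\delta-1/C$ lies in longer cycles. For this index, \eqref{eq:lambda} improves to
\[
\lambda(x_i)\le\frac1{e_i}+\frac1C-\Bigl(\delta-\frac1C\Bigr)\Bigl(\frac1{e_i}-\frac1{e_i+1}\Bigr)\le\frac1{e_i}+\frac2C-\frac\delta{42}.
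\]
Then \eqref{eq:rh} gives $\Sigma<2$, a contradiction.

Hence $\Sigma<2$. By Proposition \ref{prop:polygon}a), the conjugates of the elements $y_i^{e_i}$ with $e_i<\infty$ generate a subgroup $R$ of finite index in $\langle y_1,\dots,y_s\mid y_1\cdots y_s=1\rangle$. Having finite index, $R$ is finitely generated, so finitely many of these conjugates generate it. Under $y_i\mapsto x_i$ they map to elements with fixed point ratio at least $C^{-2}$. For given $\delta$ there are only finitely many possible tuples $(e_1,\dots,e_s)$. So the index of $R$ and the number of generators are bounded in terms of $\delta$, and the image of $R$ in $G$ is the required subgroup.
\end{proof}

In the next two propositions, $G\le\Sym(\Omega)$ is the geometric monodromy group of a geometrically indecomposable hyperbolic rational function, and $Q$ is a minimal normal subgroup of $G$. Much sharper forms of the first are known \cite{Asch,GN,GT,Shih}, but the qualitative statement is all we need.

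\begin{proposition}\label{prop:small}
For each $b\ge60$ there is an integer $n(b)$ such that $|\Omega|\le n(b)$ whenever $Q$ is abelian or its simple factors have order at most $b$.
\end{proposition}

\begin{proof}
If $Q$ is abelian, then $G$ acts on $\Omega\cong Q$ by affine maps. If $x$ has a fixed point, then $W_x=\{v^x-v:v\in Q\}$ is a subgroup of order $1/\fpr(x)$. So Lemma \ref{lem:rh}a) applies with $\delta=1/2$. The resulting subgroup has at most $c$ orbits on $\Omega$. Each orbit lies in a coset of $\sum W_x$, where $x$ runs over the generators. Hence $|\Omega|\le c\cdot c^c$.

Now let $Q=T_1\times\dots\times T_k$ be nonabelian, and put $\theta=(1-b^{-4})^{1/16}$. We claim that
\begin{equation}\label{eq:small}
\fpr(x)\le\theta^{u}\quad\text{if $x\in G$ fails to centralize $u$ of the factors $T_j$.}
\end{equation}
Granting this, Lemma \ref{lem:rh}b) applies with $\delta=1-\theta$ and $V=\{T_1,\dots,T_k\}$. It bounds $k$, and hence $|\Omega|\le b^k$, in terms of $b$.

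To prove \eqref{eq:small}, we may assume that $x$ fixes a point $\omega$. Put $D=Q_\omega$. There is a permutation $j\mapsto j'$ of $\{1,\dots,k\}$ such that the projections $\pi_j:Q\to T_jT_{j'}$ satisfy $T_j\not\le\pi_j(D)$ for all $j$. Indeed, if $D$ projects onto no $T_j$, take $j'=j$. Otherwise $D$ projects onto every $T_j$, by transitivity of $G_\omega$ on the factors. The parts in Proposition \ref{prop:classical}a) then have size at least $2$, because no $T_j$ fixes $\omega$, and we let $j\mapsto j'$ permute each part cyclically.

By \eqref{eq:fpr}, $\fpr(x)$ is the probability that $[x,q]=(q^{-1})^xq$ lies in $D$, for random $q\in Q$. This implies all of the events
\[
\mathcal{E}_j:\quad \pi_j([x,q])\in\pi_j(D).
\]
The event $\mathcal{E}_j$ involves at most four coordinates of $q$, namely those in $T_j$, $T_{j'}$ and their conjugates under $x^{-1}$. Each coordinate is involved in at most four events.

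If $x$ does not centralize $T_j$, then $[x,T_j]$ is a subgroup of $Q$ which is normalized by $T_j$ and projects nontrivially to $T_j$, so it contains $T_j$. Hence $\mathcal{E}_j$ fails for some $q\in T_j$, and $\Pr(\mathcal{E}_j)\le1-b^{-4}$. Among these $u$ events we can greedily pick at least $u/16$ that involve pairwise disjoint sets of coordinates. They are independent, and \eqref{eq:small} follows.
\end{proof}

We turn to large alternating groups. Call $\gamma\in S_m$ \emph{balanced} if all its cycles have length at least $m/10$, and one of them has prime length $p\in(m/2,3m/4]$. For large $m$ such a prime exists by the prime number theorem, and the cycle types
\[
(p,\ m-p)\qquad\text{and}\qquad\bigl(p,\ \lfloor\tfrac{m-p}2\rfloor,\ \lceil\tfrac{m-p}2\rceil\bigr)
\]
show that \emph{both cosets of $A_m$ in $S_m$ contain balanced elements}. We identify $\Aut(A_m)$ with $S_m$ for $m\ge7$.

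\begin{proposition}\label{prop:large}
Suppose that $Q$ has a simple factor $T\cong A_m$. If $m$ exceeds a suitable absolute constant, then no point stabilizer $T_\omega$, $\omega\in\Omega$, is invariant under a balanced automorphism of $T$.
\end{proposition}

\begin{proof}
Write $Q=T_1\times\dots\times T_k$ with $T_1=T$. Through $\Aut(Q)=S_m\wr S_k$, the group $G$ acts transitively on $V=V_1\sqcup\dots\sqcup V_k$, where $V_j$ is the natural $m$-element set of $T_j$. The kernel of this action centralizes $Q$. Let $c=c(1/20)$, and fix an integer $w$ with $(19/20)^w<1/c$.

Assume that $T_\omega$ is invariant under a balanced $\gamma$. We show that, if $m$ is large in terms of $w$, then for $1\le l\le w$,
\begin{equation}\label{eq:large}
\fpr(x)\le(19/20)^l\quad\text{if $x\in G$ moves at least $3l-2$ points of $V$.}
\end{equation}
By the case $l=1$, Lemma \ref{lem:rh} applies with $\delta=1/20$. The case $l=w$ then gives $m\le|V|\le3cw$, which is false for large $m$. So it remains to prove \eqref{eq:large}.

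\smallskip
\emph{Case 1: $T_\omega=1$.} Since $Q$ is transitive and normalizes $T$, the group $T$ is semiregular on $\Omega$, and so is each of its conjugates $T_j$. Choose a factor $T_j$ not centralized by $x$. For $a,a'\in T_j$, the element $[[x,a],a']$ lies in $T_j$, so it is trivial or fixed point free. Two applications of Lemma \ref{lem:cs} give
\[
\fpr(x)^4\le\E_a\bigl(\fpr([x,a])^2\bigr)\le\Pr_{a,a'}\bigl([[x,a],a']=1\bigr).
\]
The elements $a$ for which $[x,a]$ centralizes $T_j$ form a proper subgroup of $T_j$: it is $C_{T_j}(x)$ if $x$ normalizes $T_j$, and trivial otherwise. For any other $a$, the elements $a'$ commuting with $[x,a]$ form a proper subgroup as well. Proper subgroups of $A_m$ have index at least $m$, so $\fpr(x)^4\le2/m$. This gives \eqref{eq:large} for large $m$.

\smallskip
\emph{Case 2: $T_\omega\ne1$.} Let $H_j$ be the normalizer of $(T_j)_\omega$ in $\Sym(V_j)$. Since $1<T_\omega<T$, the group $H_1$ does not contain $A_m$. It does contain $\gamma$, a power of which is a $p$-cycle. By Proposition \ref{prop:classical}b), $H_1$ is intransitive. Its orbit containing the $p$-cycle therefore misses another cycle of $\gamma$, and has size $h$ with $m/2<h\le9m/10$. As $G_\omega$ permutes the $H_j$ transitively, each $H_j$ has a unique orbit $B_j\subset V_j$ of size $h$, and $G_\omega$ preserves $\bigcup_jB_j$. By \eqref{eq:fpr}, $\fpr(x)$ is at most the probability that $x$ preserves a random $Q$-translate $B$ of this union. Such a $B$ consists of independent random $h$-subsets of $V_1,\dots,V_k$.

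A cycle of length $d\ge2$ contains at least $d/3$ disjoint pairs of consecutive points. So we can choose $l$ disjoint pairs $\{v,v^x\}\subset V$ with $v\ne v^x$. Reveal, pair by pair and one point at a time, which of these points belong to $B$. If $m\ge40w$, at most $m/20$ points are ever revealed. Each $V_j$ has at least $m/10$ points inside $B$ and at least $m/10$ outside, so at every step both outcomes have conditional probability at least $1/20$. Hence the probability that $B$ separates none of the $l$ pairs is at most $(19/20)^l$. This proves \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $M\ge7$ such that, for all $m\ge M$, Proposition \ref{prop:large} holds and both cosets of $A_m$ in $S_m$ contain balanced elements. With $b_0$ from Theorem \ref{thm:FM} and $n(\cdot)$ from Proposition \ref{prop:small}, define the absolute constants
\[
b=\max(b_0,M!),\qquad n_0=\max(5,n(b)),\qquad N=\max\bigl(n_0,n(n_0!)\bigr).
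\]
Keep the notation of Section \ref{sec:transl}. Let $A^0\trianglelefteq A$ be the subgroup fixing the constants of $L$. Its image on $\Omega_i$ is the geometric monodromy group $G_i$ of $f_i$. Let $J$ be the set of indices $i$ such that $\deg f_i\le n_0$ or $f_i$ is not hyperbolic. By Proposition \ref{prop:small} and Theorem \ref{thm:FM}, for $i\notin J$ every minimal normal subgroup of $G_i$ is a power of some $A_m$ with $m\ge M$.

\smallskip
\emph{We claim that $A^0$ acts faithfully on $\bigcup_{i\in J}\Omega_i$.} If not, the kernel contains a minimal normal subgroup $Q$ of $A$. On each $\Omega_i$, the group $Q$ acts either trivially or faithfully. The set $I$ of indices for which it acts faithfully is nonempty and disjoint from $J$. For $i\in I$ we regard $Q$ as a normal subgroup of $G_i$. It is a power of a simple group and contains a minimal normal subgroup of $G_i$, so it is a power of $A_m$ with $m\ge M$. Fix a simple factor $T$ of $Q$. For each $i\in I$, the $G_i$-conjugates of $T$ generate a minimal normal subgroup of $G_i$, so Proposition \ref{prop:large} applies to $T$ acting on $\Omega_i$.

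By minimality and Lemma \ref{lem:transl}, some $\sigma\in A$ has no fixed point in $\bigcup_{i\notin I}\Omega_i$. Let $d\ge1$ be least such that $\sigma^d$ normalizes $T$. For $a\in T$, the element
\[
(\sigma a)^d=\sigma^d\,a^{\sigma^{d-1}}\cdots a^{\sigma}a
\]
induces the same automorphism of $T$ as $\sigma^da$, because $a^\sigma,\dots,a^{\sigma^{d-1}}$ lie in other factors of $Q$. As $a$ varies, this automorphism runs through a coset of $A_m$ in $S_m$. Choose $a$ so that it is balanced.

If $\sigma a$ fixed a point $\omega\in\Omega_i$ with $i\in I$, then $(\sigma a)^d$ would normalize $T_\omega$, contrary to Proposition \ref{prop:large}. On the remaining $\Omega_i$, the element $\sigma a$ acts as $\sigma$ does. So $\sigma a$ has no fixed point at all, which contradicts Lemma \ref{lem:transl}. This proves the claim.

\smallskip
By the claim, $A^0$ is a subdirect product of the groups $G_i$ with $i\in J$. Each of its composition factors is therefore a composition factor of one of them, and is cyclic or of order at most $n_0!$. (For non-hyperbolic $f_i$ this uses Proposition \ref{prop:polygon}.) The same then holds for every $G_i$, as a quotient of $A^0$. For $i\notin J$, Proposition \ref{prop:small} now gives $\deg f_i\le n(n_0!)$. Hence every hyperbolic $f_i$ has degree at most $N$.
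\end{proof}

\end{document}
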